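\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Product formulas for the three-loop banana periods]{Product formulas for the three-loop banana periods from Hessian $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We explicitly invert the period map of the three-loop banana integral with four arbitrary masses, or equivalently, that of the Hessian $K3$ surfaces of cubic surfaces. We prove that the squared momentum and the four squared masses, multiplied by the holomorphic period, are five meromorphic modular forms of weight one for a lattice of signature $(2,4)$. Each is an infinite product, and all exponents are read off from one series built from classical theta functions. This gives closed formulas for Lauricella's function $F_C(1,1;1,1,1,1;z)$, for its mirror map, and for all six periods. The proof uses ten elliptic fibrations on the Hessian surface to show that its periods never meet the divisors of the products.
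\end{abstract}

\subjclass[2020]{14J28, 33C65, 11F55, 81Q30}
\maketitle

\section{Introduction}
Lauricella's series $F_C$ is one of the classical extensions of the Gauss hypergeometric series to several variables. In four variables, and with all parameters equal to one, it reads
\begin{equation}\label{F}
F(z)=\sum_{n\in\ZZ_{\ge0}^4}\left(\frac{(n_1+n_2+n_3+n_4)!}{n_1!\,n_2!\,n_3!\,n_4!}\right)^2 z_1^{n_1}z_2^{n_2}z_3^{n_3}z_4^{n_4}.
\end{equation}
In quantum field theory, $F$ is the holomorphic maximal cut of the three-loop banana integral in two dimensions, with $z_k=m_k^2/p^2$ for masses $m_k$ and momentum $p$ \cite{KNS}. In algebraic geometry, it is a period of the Hessian quartic of a general cubic surface, which is birational to a $K3$ surface of Picard rank $16$ \cite{DK,DvG}. For elliptic curves, Jacobi wrote both the modulus and the period as infinite products in the exponential of the period ratio. The corresponding problem for~\eqref{F} is to express $z_1,\dots,z_4$ and $F$ by explicit automorphic forms in the period ratios.

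This problem has been solved on special loci. For equal masses the answer is given by eta quotients \cite{Ve,CCL}, and it underlies the evaluation of the Feynman integral by Bloch, Kerr, and Vanhove \cite{BKV1}. For $z_4=0$ one obtains the elliptic curves of the two-loop graph \cite{BKV2}. For three equal masses, Duhr and Maggio factored the periods into products of elliptic integrals \cite{DM}. For four arbitrary masses, Duhr showed that the maximal cuts define Hermitian modular forms \cite{Du}, and the canonical differential equations of the integral have been written in terms of these periods \cite{DMPSS}. To our knowledge, the modular forms themselves have not been determined. On the geometric side, Dardanelli and van Geemen \cite{DvG} and Koike \cite{Ko} described the arithmetic quotient that parametrizes Hessian surfaces. The closest earlier result we know is due to Kond\=o \cite{Kon}. He used Borcherds' theory to construct fifteen forms of weight eight, which correspond to products of differences of the Sylvester coefficients of the cubic surface. Ratios of such products determine only the cross-ratios of the coefficients.

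In this article we solve the problem for arbitrary masses. If $q_1,\dots,q_4$ are the exponentials of the period ratios and $z_0=q_0=1$, we prove that
\[
z_j\,F(z)=q_j\prod_{0\ne v\in\ZZ^4_{\ge0}}(1-q^v)^{\kappa_j(v)\,c(\Delta(v))},\qquad j=0,\dots,4.
\]
Here $\Delta$ is a quadratic form, $\kappa_j(v)\in\{1,-1,5\}$ depends only on $v$ modulo $2$, and the integers $c(n)$ are the coefficients of one explicit series. The five products continue to modular forms of weight one, and they invert the period map for all nonzero complex values of the squared masses and momentum. Our results concern the periods, that is, the maximal cuts. We do not evaluate the uncut Feynman integral, which satisfies an inhomogeneous system.

Identifying an automorphic product with an algebraic function by means of its divisor is a familiar use of Borcherds' theorem \cite{Bo,Kon}. The point here is to find products whose divisors are missed by the family altogether. Every Hessian surface carries ten elliptic fibrations, each with two fibers of type $I_6$. If a period were to lie on the divisor of one of our products, then one of these fibrations would have a vertical $(-2)$-class pairing nontrivially with components of both fibers, and this is impossible. The products therefore pull back to nowhere vanishing functions on a torus. The symmetry between the momentum and the masses forces these functions to be monomials.

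In Section~\ref{sec:FC} we introduce the periods, define the exponents, and state the product formula. In Section~\ref{sec:K3} we find an integral basis for the periods of the Hessian surfaces and study their elliptic fibrations. In Section~\ref{sec:products} we construct five vector-valued modular forms and their Borcherds lifts. In Section~\ref{sec:proof} we evaluate the lifts on the periods, prove the product formula, and deduce the uniformization of the parameter space.

\section{Lauricella's function $F_C$ and the banana periods}\label{sec:FC}
For a vector $n$ with four entries we write $|n|=n_1+\dots+n_4$. The series~\eqref{F} converges for $\sum_k|z_k|^{1/2}<1$. It is the value at $\epsilon=0$ of
\[
\Phi(z;\epsilon)=\sum_{n\in\ZZ^4_{\ge0}}\frac{\Gamma(1+|n+\epsilon|)^2}{\prod_k\Gamma(1+n_k+\epsilon_k)^2}\;z^{n+\epsilon}.
\]
Let $F_k$ and $F_{kl}$ be the first and second partial derivatives of $\Phi$ with respect to $\epsilon$ at $\epsilon=0$. With $H_m=1+\frac12+\dots+\frac1m$, we have
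\[
F_k=F\log z_k+2\sum_n\big(H_{|n|}-H_{n_k}\big)\left(\frac{|n|!}{n_1!\cdots n_4!}\right)^2z^n.
\]
The period ratios and the mirror coordinates are
\begin{equation}\label{mirror}
t_k=\frac{F_k}{2\pi i\,F},\qquad q_k=e^{2\pi i t_k}=z_k\Big(1+2\sum_{l\ne k}z_l+\cdots\Big).
\end{equation}
Thus $q_1,\dots,q_4$ are holomorphic coordinates at $z=0$. We set $Q(t)=\sum_{k<l}t_kt_l$.

\subsection{The phase space integral}
For positive $z_k$, consider the function
\[
W(x)=\Big(\sum_{k=1}^4x_k\Big)\Big(\sum_{k=1}^4\frac{z_k}{x_k}\Big)
\]
on $\RR_{>0}^4/\RR_{>0}$, with the measure $\mu=\prod_{k\le3}d\log(x_k/x_4)$. In logarithmic coordinates $W$ is proper and strictly convex, with minimum $(\sum_k\sqrt{z_k})^2$. Let $P(s;z)\,ds$ be the push-forward of $\mu$ by $W$, and put $P(z)=P(1;z)$. Then $s\,P(s;z)=P(z/s)$. Up to normalization, $P$ is the four-particle phase space in two dimensions. Expansions of the following kind are known \cite{BFKNS,Ir}. We include a proof because we need the exact constants.

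\begin{lemma}\label{phase}
For small positive $z$ we have
\begin{equation}\label{P}
P(z)=2\sum_{k<l}F_{kl}-8\pi^2F.
\end{equation}
In particular, $P/\big((2\pi i)^2F\big)=1+2Q(t)+o(1)$ as $z\to0$ along any positive ray.
\end{lemma}
\begin{proof}
Fix $z$. The Bessel function $K_0$ satisfies
\[
\prod_k2K_0(2\sqrt{uz_k})=\int_{\RR^4_{>0}}\exp\Big(-\sqrt u\,\sum_k\big(x_k+z_k/x_k\big)\Big)\prod_k\frac{dx_k}{x_k}.
\]
Multiply by $u^{\sigma}du/u$, and integrate over $u$ and over the common scale of the $x_k$. For $\operatorname{Re}\sigma>0$ this gives
\begin{equation}\label{mellin}
M(\sigma):=\int P(s;z)\,s^{-\sigma}ds=\frac1{\Gamma(\sigma)^2}\int_0^\infty u^\sigma\prod_k2K_0(2\sqrt{uz_k})\,\frac{du}u.
\end{equation}
The function $P(s;z)$ is a period of the algebraic family $W=s$. By the regularity of the Gauss--Manin connection, it has a convergent expansion in powers of $s$ and $\log s$ for large $s$. Hence $M$ continues meromorphically, and $s\,P(s;z)$ is the sum of the residues of $M(\sigma)s^\sigma$.

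The poles of the last integral in~\eqref{mellin} are determined by the expansion
\[
2K_0(2\sqrt y)=-\frac{\partial}{\partial\epsilon}\sum_{n\ge0}\frac{y^{n+\epsilon}}{\Gamma(1+n+\epsilon)^2}\,\Big|_{\epsilon=0}.
\]
Write $\partial=\partial_{\epsilon_1}\cdots\partial_{\epsilon_4}|_{\epsilon=0}$. The poles lie at $\sigma=-m$ with $m\in\ZZ_{\ge0}$, and the polar part there is
\[
\partial\sum_{|n|=m}\frac{z^{n+\epsilon}}{\prod_k\Gamma(1+n_k+\epsilon_k)^2}\cdot\frac1{\sigma+m+|\epsilon|}.
\]
Taking residues and using $\Gamma(-y)^{-2}=\Gamma(1+y)^2\sin^2(\pi y)/\pi^2$, we obtain
\[
P(z/s)=\partial\left(\frac{\sin^2(\pi|\epsilon|)}{\pi^2}\,\Phi(z/s;\epsilon)\right).
\]
Since $\sin^2(\pi y)/\pi^2=y^2-\frac{\pi^2}3y^4+\cdots$, this is~\eqref{P} near the origin on each ray. Both sides are analytic along the rays, so~\eqref{P} follows. Finally, the term with $n=0$ in $F_{kl}$ is $\log z_k\log z_l+\pi^2/3$ for $k\ne l$. The leading term of $P$ is therefore $2Q(\log z)-4\pi^2$.
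\end{proof}

\subsection{The product formula}
Let $\tau$ lie in the upper half-plane, and put $w=e^{\pi i\tau/3}$ and $D=\frac1{2\pi i}\frac d{d\tau}$. We use the functions
\[
\vartheta_3=\sum_{n\in\ZZ}w^{3n^2},\qquad\vartheta_4=\sum_{n\in\ZZ}(-1)^nw^{3n^2},\qquad\eta^{12}=w^3\prod_{n\ge1}(1-w^{6n})^{12},
\]
and the theta series of the cosets of the root lattice $A_2$,
\[
\theta_k=\sum_{m,n\in\ZZ+\frac k3}w^{6(m^2+mn+n^2)},\qquad k\in\ZZ/3.
\]

\begin{definition}
With $\Theta=\theta_0+\theta_1$, the numbers $c(n)$ are defined by
\begin{equation}\label{c}
\begin{split}
\sum_nc(n)\,w^n&=\frac{\vartheta_4^4\,D\Theta-\frac12\,\Theta\,D(\vartheta_4^4)}{\eta^{12}}\\
&=w^{-1}+2-2w^2-6w^3+4w^5+12w^6-10w^8-24w^9+\cdots.
\end{split}
\end{equation}
\end{definition}
A rotation of order three shows that the coefficients of $\theta_1$ are divisible by $3$. Hence $D\Theta$ has integer coefficients, and so does $D\vartheta_4$. It follows that the $c(n)$ are integers. They vanish for $n<-1$.

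\begin{definition}
For $v\in\ZZ^4$ put $v_0=|v|$ and
\[
\Delta(v)=Q(v)-\sum_{k=1}^4v_k^2,\qquad I(v)=\big\{k\in\{0,\dots,4\}:\ v_k\text{ is odd}\big\}.
\]
The set $I(v)$ has even cardinality. Let $I_j=\{0,\dots,4\}\setminus\{j\}$. For a subset $I$ of even cardinality put
\[
\kappa_j(I)=\begin{cases}-1&\text{if }j\in I,\\ \phantom{-}5&\text{if }I=I_j,\\ \phantom{-}1&\text{otherwise,}\end{cases}
\]
and write $\kappa_j(v)=\kappa_j(I(v))$.
\end{definition}

\begin{theorem}[Product Formula]\label{main}
Put $z_0=q_0=1$. In a neighborhood of $z=0$ we have
\begin{equation}\label{product}
z_j\,F(z)=q_j\prod_{0\ne v\in\ZZ^4_{\ge0}}\big(1-q_1^{v_1}q_2^{v_2}q_3^{v_3}q_4^{v_4}\big)^{\kappa_j(v)\,c(\Delta(v))}
\end{equation}
for $j=0,\dots,4$.
\end{theorem}
The proof is given in Section~\ref{sec:proof}. The case $j=0$ gives $F$, and dividing by it gives the mirror map $z_j(q)$. By Proposition~\ref{lattice} below, the remaining periods are $t_kF$ and $Q(t)F$.

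\begin{remark}
For $z_3=z_4=0$ the product is finite, and $F=(1-q_1q_2)/\big((1-q_1)(1-q_2)\big)$. For $z_4=0$, with $\tilde q=q_1q_2q_3$, it is the quotient of Jacobi theta functions
\[
F=\prod_{n\ge0}\left(\frac1{(1-\tilde q^{\,n+1})^2}\prod_{k=1}^3\frac{1-\tilde q^{\,n+1}/q_k}{1-\tilde q^{\,n}q_k}\right)^{(-1)^n}.
\]
\end{remark}

\begin{remark}
Coincident masses are obtained by identifying the corresponding $q_k$. If all masses are equal, the exponents of $1-q^m$ in $F$ for $m=1,\dots,8$ add up to $-4,6,-8,2,-4,12,-4,2$. This agrees with the known quotient
\[
F=\frac{\eta(2t)^{10}\,\eta(6t)^{10}}{\eta(t)^4\,\eta(3t)^4\,\eta(4t)^4\,\eta(12t)^4},
\]
which is the formula of \cite{Ve,CCL} up to the substitution $q\mapsto-q$.
\end{remark}

\section{Hessian $K3$ surfaces and their periods}\label{sec:K3}
In this section we realize $F$ and $P$ as periods of a $K3$ surface. We then show that certain hyperplanes contain none of its period points.

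\subsection{The Sylvester form}
For $a=(a_0,\dots,a_4)\in(\CC^*)^5$, let $Y_a\subset\PP^4$ be the surface
\begin{equation}\label{hessian}
\sum_{k=0}^4x_k=0,\qquad x_0x_1x_2x_3x_4\sum_{k=0}^4\frac{a_k}{x_k}=0.
\end{equation}
It is the Hessian of the cubic surface $\sum x_k=\sum x_k^3/a_k=0$. We use $z_k=a_k/a_0$ as coordinates on the torus $B=(\CC^*)^5/\CC^*$. Let $\Sigma\subset B$ be the hypersurface
\begin{equation}\label{disc}
\prod_{\pm}\big(1\pm\sqrt{z_1}\pm\sqrt{z_2}\pm\sqrt{z_3}\pm\sqrt{z_4}\big)=0.
\end{equation}

\begin{lemma}
For every $a$, the quartic $Y_a$ has only ordinary double points. Ten of them are the points with exactly two nonzero coordinates. There are further ones if and only if $a$ lies over $\Sigma$, and these have no zero coordinate.
\end{lemma}
\begin{proof}
A point of $Y_a$ with a zero coordinate has two or three of them. If just $x_3=x_4=0$, the local equation has linear part $a_3x_4+a_4x_3$, so the point is smooth. If $x_2=x_3=x_4=0$, it begins with the nondegenerate form $a_2x_3x_4+a_3x_2x_4+a_4x_2x_3$.

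A point $x$ without zero coordinates is singular exactly when $a_k/x_k^2$ is independent of $k$. Such a point exists precisely over $\Sigma$. The quadratic part of the equation at $x$ is proportional to the form induced by $\sum y_k^2/x_k$ on $\{\sum y_k=0\}/\CC x$. This space is $x^\perp/\CC x$ for a nondegenerate form on $\CC^5$, so the induced form is nondegenerate.
\end{proof}

The minimal resolution $X_a$ of $Y_a$ is thus a $K3$ surface. Let $\omega_a$ be the holomorphic two-form obtained as the double residue of
\[
\frac{d\log(x_1/x_0)\wedge\dots\wedge d\log(x_4/x_0)}{\big(\sum x_k\big)\big(\sum a_k/x_k\big)}.
\]
We have $\omega_{\lambda a}=\lambda^{-1}\omega_a$, and a permutation of the five indices changes $\omega_a$ at most by a sign.

Let $L_{kl}\subset X_a$ be the strict transform of the line $x_k=x_l=0$. Let $E_{kl}$ be the exceptional curve over the point at which only $x_k$ and $x_l$ are nonzero. These are twenty $(-2)$-curves. We have $L_{kl}\cdot E_{mn}=1$ if $\{k,l\}$ and $\{m,n\}$ are disjoint, and all other pairs of distinct curves are disjoint.

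\begin{fact}[Dolgachev, Keum \cite{DK}; see also \cite{DvG}]
For very general $a$, the twenty curves generate the Picard lattice of $X_a$, which has rank $16$ and discriminant $-48$.
\end{fact}

Ordinary double points can be resolved simultaneously after a local finite base change. Hence, for every $a$, the twenty curves span a primitive sublattice $\Lambda\subset H^2(X_a,\ZZ)$. Its orthogonal complement $T$ has signature $(2,4)$, and $T^*/T$ has order $48$. The monodromy over $B\setminus\Sigma$ fixes $\Lambda$ pointwise, so it acts trivially on $T^*/T$.

\subsection{An integral basis of periods}
We set $a_0=1$, $x_0=-1$, and $y_k=z_k/x_k$. Away from the twenty curves, the surface is given by $\sum_{k=1}^4x_k=\sum_{k=1}^4y_k=1$. With a suitable choice of sign,
\begin{equation}\label{omega}
\omega=\frac{d\log x_1\wedge d\log x_2}{x_3y_4-x_4y_3}.
\end{equation}

\begin{lemma}\label{cycles}
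For small positive $z$ there are classes $e,\delta\in T$ with
\[
e^2=0,\quad\delta^2=-2,\quad e\cdot\delta=1,\quad e\cdot\omega=(2\pi i)^2F,\quad\delta\cdot\omega=\pm P.
\]
\end{lemma}
\begin{proof}
Let $\delta$ be the locus where $x_1,\dots,x_4$ are positive. It is identified with the level set $W=1$, which is a sphere. Being totally real, it has self-intersection $-2$. The restriction of $|\omega|$ to $\delta$ is $\mu/|dW|$, so its period is $\pm P$.

Put $u=(1-x_1-x_2)(1-y_1-y_2)$. Then $x_3y_4+x_4y_3=u-z_3-z_4$, and
\[
(x_3y_4-x_4y_3)^2=(u-z_3-z_4)^2-4z_3z_4.
\]
Fix a small $r>0$ and take $z$ much smaller than $r$. Over the torus $|x_1|=|x_2|=r$, choose the sheet on which $x_3y_4-x_4y_3$ is close to $1$. This defines a cycle $e$. Changing $r$ displaces it, so $e^2=0$. It meets $\delta$ only at $x_1=x_2=r$, and there transversally. On $e$ we have
\[
\frac1{x_3y_4-x_4y_3}=\sum_{n_3,n_4\ge0}\binom{n_3+n_4}{n_3}^2\frac{z_3^{n_3}z_4^{n_4}}{u^{1+n_3+n_4}}.
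\]
The constant term of $u^{-1-m}$ with respect to $x_1,x_2$ is
\[
\sum_{n_1,n_2\ge0}\left(\frac{(m+n_1+n_2)!}{m!\,n_1!\,n_2!}\right)^2z_1^{n_1}z_2^{n_2}.
\]
By~\eqref{omega}, the period of $e$ is $(2\pi i)^2F$. We orient $\delta$ so that $e\cdot\delta=1$. Both cycles avoid the twenty curves, so their classes lie in $T$.
\end{proof}

The classes $e$ and $f=\delta+e$ span a hyperbolic plane $U$. Thus $T=U\oplus N$, where $N$ has signature $(1,3)$ and discriminant $-48$. We call $\varpi_a=[\omega_a]/(2\pi i)^2\in T\otimes\CC$ the period vector.

\begin{proposition}\label{lattice}
The lattice $N$ has a basis $\nu_1,\dots,\nu_4$ with $\nu_k^2=0$ and $\nu_k\cdot\nu_l=2$ for $k\ne l$, such that near $z=0$
\begin{equation}\label{periodvector}
\varpi=F\cdot\Big(f+\sum_kt_k\nu_k-2Q(t)\,e\Big).
\end{equation}
Moreover, $P=\big(2Q(\log q)-4\pi^2\big)F$.
\end{proposition}
\begin{proof}
By~\eqref{P}, continuation around $z_k=0$ adds $4\pi i\sum_{l\ne k}F_l$ to $P$. Hence there are $b_l\in T\otimes\QQ$ with $b_l\cdot\varpi=t_lF$. The six functions $F,F_1,\dots,F_4,P$ are linearly independent. Therefore $e,b_1,\dots,b_4,\delta$ is a basis of $T\otimes\QQ$, and a class is determined by its period. The monodromy around $z_l=0$ is an isometry that sends $b_l$ to $b_l\pm e$. It follows that $e\cdot b_l=0$.

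Write $b_l=b_l'+\beta_le$ with $b_l'\in N\otimes\QQ$, and let $(\nu_l)$ be the basis dual to $(b_l')$. Since $\varpi^2=0$, we have
\[
\varpi=F\cdot\big(f+Z-\tfrac12Z^2e\big),\qquad Z=\sum_l(t_l-\beta_l)\,\nu_l.
\]
Continuation around $z_k=0$ transforms $\varpi$ by an isometry of $T$ and replaces $Z$ by $Z+\nu_k$. As $Z$ ranges over an open set, this isometry sends $f$ to $f+\nu_k-\frac12\nu_k^2e$. Thus $\nu_k\in N$.

Pairing $\varpi$ with $\delta=f-e$ and using Lemma~\ref{phase}, we find
\[
-1-\tfrac12Z^2=\pm\big(1+2Q(t)\big)+o(1)
\]
along all positive rays. Apart from the error term, both sides are polynomials in $t$, so these polynomials are equal. The form $Q$ has signature $(1,3)$, which forces the lower sign. Hence $Z^2=4Q(t)$. This gives $\beta_l=0$, the stated products $\nu_k\cdot\nu_l$, and the formula for $P$. The Gram matrix of the $\nu_k$ has determinant $-48$, so they form a basis of $N$.
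\end{proof}

We identify $N^*$ with $\ZZ^4$ by $v_k=v\cdot\nu_k$. Inverting the Gram matrix gives
\begin{equation}\label{norm}
v^2/2=\Delta(v)/6.
\end{equation}
Let $\mathcal E$ be the group of subsets of $\{0,\dots,4\}$ of even cardinality, under symmetric difference.

\begin{lemma}\label{discform}
The map $v\mapsto(I(v),\,|v|\bmod3)$ identifies $T^*/T=N^*/N$ with $\mathcal E\times\ZZ/3$. On the class $(I,k)$ we have
\[
\frac{v^2}2\equiv\frac{\#I}4+\frac{k^2}3\pmod\ZZ.
\]
In particular, exactly twenty classes satisfy $v^2/2\equiv-1/6$. The nonzero isotropic classes are the five classes $s_j=(I_j,0)$.
\end{lemma}
\begin{proof}
The map is surjective and vanishes on the $\nu_k$, and both groups have order $48$. One checks that $\Delta(v)\equiv\frac12\#I(v)$ modulo $2$. From $2\Delta(v)=|v|^2-3\sum v_k^2$ we get $\Delta(v)\equiv-|v|^2$ modulo $3$. The congruence follows from~\eqref{norm}. The value $-1/6$ occurs exactly for $\#I=2$ and $k=\pm1$.
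\end{proof}

\subsection{Fibration structures}
Let $a\in(\CC^*)^5$ be arbitrary. The divisor of $x_0/x_1$ on $X_a$ is $\sum_{m=0}^5(C_m-C_m')$, where
\[
(C_0,\dots,C_5)=(L_{02},E_{13},L_{04},E_{12},L_{03},E_{14})
\]
and $C_m'$ is obtained from $C_m$ by exchanging the indices $0$ and $1$. These curves form two disjoint hexagons. Hence $x_0/x_1$ defines an elliptic fibration with fibers of type $I_6$ over $0$ and $\infty$. We attach to it the class
\[
\xi_{01}=\sum_{m=0}^5\frac m6\,(C_m-C_m')\in\Lambda\otimes\QQ.
\]
Relabeling the indices gives a fibration and a class $\xi_J$ for each of the ten pairs $J\subset\{0,\dots,4\}$.

\begin{lemma}\label{xi}
We have $\xi_J\in\Lambda^*$ and $\xi_J^2=-5/3$. The twenty classes $\pm\xi_J$ are distinct in $\Lambda^*/\Lambda$.
\end{lemma}
\begin{proof}
We compute
\begin{equation}\label{pairings}
\xi_{01}\cdot C_0=\xi_{01}\cdot C_5'=1,\qquad\xi_{01}\cdot C_5=\xi_{01}\cdot C_0'=-1.
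\end{equation}
The products with the other components of the two hexagons vanish. The remaining eight curves are fixed by the exchange of $0$ and $1$, which is a symmetry of the intersection matrix and negates $\xi_{01}$. They are therefore orthogonal to $\xi_{01}$. This proves the first sentence.

Modulo $\Lambda$, the class $3\xi_J$ is half the sum of the six curves $E_{kl}$ with exactly one index in $J$. Counting common curves gives
\[
(3\xi_J)\cdot(3\xi_K)\equiv\tfrac12\,\#(J\cap K)\pmod\ZZ.
\]
For $J\ne J'$ there is a pair $K$ for which $\#(J\cap K)$ and $\#(J'\cap K)$ have different parity. Hence $\xi_J\not\equiv\pm\xi_{J'}$. Finally, $\xi_J\not\equiv-\xi_J$ because $2\xi_J^2$ is not an integer.
\end{proof}

\begin{proposition}\label{avoid}
Let $a\in(\CC^*)^5$, and let $v\in T^*$ satisfy $v^2=-1/3$. Then $v\cdot\varpi_a\ne0$.
\end{proposition}
\begin{proof}
The unimodular lattice $H^2(X_a,\ZZ)$ determines an isomorphism $T^*/T\cong\Lambda^*/\Lambda$ that reverses the sign of the quadratic form. By Lemmas~\ref{discform} and~\ref{xi}, it matches the twenty classes with $v^2/2\equiv-1/6$ with the twenty classes $\pm\xi_J$. After relabeling and changing the sign of $v$, we may therefore assume that $R=v+\xi_{01}$ lies in $H^2(X_a,\ZZ)$. We have $R^2=-2$, and $R$ is orthogonal to the fibers of $x_0/x_1$.

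Suppose that $v\cdot\varpi_a=0$. Then $R$ is a divisor class. By Riemann--Roch, one of $\pm R$ is effective, and the effective divisor is supported on fibers. Its part in each fiber has even, nonpositive square. Hence all parts but one have square zero, and these are rational multiples of a full fiber by Zariski's lemma. So $R$ is orthogonal to all components of at least one of the two hexagons. This contradicts~\eqref{pairings}.
\end{proof}

\section{Automorphic products}\label{sec:products}
In this section we construct five modular forms whose zeros and poles lie on the hyperplanes of Proposition~\ref{avoid}.

\subsection{Vector-valued forms of weight $-1$}
Let $\mathsf T$ and $\mathsf S$ be the generators $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$ of $\mathrm{SL}_2(\ZZ)$. The Weil representation of $T$ on $\CC[T^*/T]$ is given by
\[
\varrho(\mathsf T)\,\mathfrak e_\gamma=e^{\pi i\gamma^2}\mathfrak e_\gamma,\qquad\varrho(\mathsf S)\,\mathfrak e_\gamma=\frac i{\sqrt{48}}\sum_{\gamma'}e^{-2\pi i\,\gamma\cdot\gamma'}\mathfrak e_{\gamma'};
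\]
see \cite{Bo}. By Lemma~\ref{discform} it factors as $\varrho_2\otimes\varrho_3$. Here $\varrho_3$ is the Weil representation of the positive definite lattice $A_2$, and
\[
\varrho_2(\mathsf T)\,\mathfrak e_I=(-1)^{\#I/2}\mathfrak e_I,\qquad\varrho_2(\mathsf S)\,\mathfrak e_I=-\frac14\sum_{I'\in\mathcal E}(-1)^{\#(I\cap I')}\mathfrak e_{I'}.
\]
The vector $\theta=\sum_k\theta_k\mathfrak e_k$ is a modular form of weight one for $\varrho_3$. For a function $h$ we write $[\theta,h]=\theta\,Dh-2h\,D\theta$. This is the Rankin--Cohen bracket that takes weights $1$ and $2$ to weight $5$. We set
\begin{gather*}
g^-=-\frac{[\theta,\vartheta_3^4+\vartheta_4^4]}{4\eta^{12}},\qquad g^+=\frac{[\theta,\vartheta_3^4-\vartheta_4^4]}{4\eta^{12}},\\
\mathfrak p_j=\sum_{\#I=2}\kappa_j(I)\,\mathfrak e_I,\qquad\mathfrak r_j=\sum_{\#I=0,4}\kappa_j(I)\,\mathfrak e_I.
\end{gather*}

\begin{lemma}\label{input}
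The function $\varphi_j=\mathfrak p_j\otimes g^-+\mathfrak r_j\otimes g^+$ is a weakly holomorphic modular form of weight $-1$ for $\varrho$. Its component at $(I,k)$ is $\kappa_j(I)\sum c(n)w^n$, where the sum runs over all $n$ with $n/6\equiv\#I/4+k^2/3$ modulo $\ZZ$.
\end{lemma}
\begin{proof}
The sum $\sum_{\#J=2}(-1)^{\#(J\cap I)}$ equals $10$, $-2$, $2$ for $\#I=0,2,4$, respectively. For a pair $J$ we have $\kappa_j(J)=(-1)^{\#(J\cap I_j)}$. These facts give the first of the following equations, and the second follows from $\varrho_2(\mathsf S)^2=1$:
\begin{equation}\label{S2}
\varrho_2(\mathsf S)\,\mathfrak p_j=\tfrac12(\mathfrak p_j-\mathfrak r_j),\qquad\varrho_2(\mathsf S)\,\mathfrak r_j=-\tfrac12(3\mathfrak p_j+\mathfrak r_j).
\end{equation}
In weight $2$, the element $\mathsf S$ sends $\vartheta_3^4$ to $-\vartheta_3^4$ and $\vartheta_4^4$ to $\vartheta_4^4-\vartheta_3^4$. In weight $6$ it sends $\eta^{12}$ to $-\eta^{12}$. Therefore
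\begin{align*}
\tau\,g^-(-1/\tau)&=\tfrac12\,\varrho_3(\mathsf S)\big(g^-(\tau)-3g^+(\tau)\big),\\
\tau\,g^+(-1/\tau)&=-\tfrac12\,\varrho_3(\mathsf S)\big(g^-(\tau)+g^+(\tau)\big).
\end{align*}
Together with~\eqref{S2}, this gives $\tau\,\varphi_j(-1/\tau)=\varrho(\mathsf S)\varphi_j(\tau)$.

The element $\mathsf T$ exchanges $\vartheta_3$ and $\vartheta_4$ and negates $\eta^{12}$. Thus $g^\pm(\tau+1)=\pm\varrho_3(\mathsf T)g^\pm(\tau)$, which gives the transformation law under $\mathsf T$.

Finally, $g^-+g^+=-[\theta,\vartheta_4^4]/(2\eta^{12})$. So the series~\eqref{c} is the sum of the four components $g^\pm_0$ and $g^\pm_1=g^\pm_{-1}$. Their exponents lie in four different residue classes modulo $6$, which proves the last statement.
\end{proof}

\subsection{Borcherds lifts}
Let $\widetilde{\mathcal D}$ be the component of
\[
\{\varpi\in T\otimes\CC:\ \varpi^2=0,\ \varpi\cdot\overline\varpi>0\}
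\]
that contains the vectors~\eqref{periodvector}, and let $\mathcal D=\widetilde{\mathcal D}/\CC^*$. Let $O^+(T)$ be the group of isometries that preserve $\widetilde{\mathcal D}$, and let $\Gamma\subset O^+(T)$ be the subgroup acting trivially on $T^*/T$. For a function $\Psi$ on $\widetilde{\mathcal D}$, we write $\Psi(t)$ for its value at $f+\sum t_k\nu_k-2Q(t)e$. We use the following case of \cite[Thm.~13.3]{Bo}; see also \cite[Thm.~3.22]{Br}.

\begin{theorem}[Borcherds]\label{borcherds}
Let $\sum_{\gamma,m}c_\gamma(m)e^{2\pi im\tau}\mathfrak e_\gamma$ be a weakly holomorphic form of weight $-1$ for $\varrho$, with integer coefficients and with $c_0(0)$ even. Then there is a meromorphic function $\Psi$ on $\widetilde{\mathcal D}$ with the following properties.
\begin{enumerate}
\item It is homogeneous of degree $-c_0(0)/2$, and it transforms under $\Gamma$ by a character of finite order.
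\item Its zeros and poles lie on the hyperplanes $v^\perp$ for primitive $v\in T^*$ with $v^2<0$. The order along $v^\perp$ is $\sum_{m\ge1}c_{mv}(m^2v^2/2)$.
\item Let $\mathcal W$ be a chamber of the positive cone of $N$ for the hyperplanes $v^\perp$ with $v\in N^*$, $v^2<0$, and $c_v(v^2/2)\ne0$. There is a vector $\rho\in\RR^4$ such that
\[
\Psi(t)=q^\rho\prod_{v\in N^*,\ v\cdot\mathcal W>0}(1-q^v)^{c_v(v^2/2)}.
\]
The product converges normally if $\operatorname{Im}t\in\mathcal W$ and $Q(\operatorname{Im}t)$ is large.
\end{enumerate}
\end{theorem}

Let $\mathcal H\subset\mathcal D$ be the union of the hyperplanes $v^\perp$ with $v\in T^*$ and $v^2=-1/3$. Let $\Pi_j(q)$ denote the infinite product in~\eqref{product}, without the factor $q_j$.

\begin{proposition}\label{lifts}
The lift $\Psi_j$ of $\varphi_j$ is homogeneous of degree $-1$, and its zeros and poles lie over $\mathcal H$. There is a vector $\rho^{(j)}\in\RR^4$ such that $\Psi_j(t)=q^{\rho^{(j)}}\Pi_j(q)$ for small $q$, and $\Pi_j$ is holomorphic at $q=0$ with value $1$. The group $O^+(T)$ permutes the five functions $\Psi_j$ up to constant factors.
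\end{proposition}
\begin{proof}
By Lemma~\ref{input}, the constant term of $\varphi_j$ at the zero class is $2$, and the only polar terms have exponent $-1/6$. This proves the first sentence. More precisely, if $v^2=-1/3$ and $v$ has class $(J,\pm1)$, then the order of $\Psi_j$ along $v^\perp$ is
\[
\kappa_j(J)=e^{2\pi i\,v\cdot s_j}.
\]
An element $g\in O^+(T)$ permutes the five isotropic classes $s_j$. Hence $\Psi_j\circ g$ has the same divisor as some $\Psi_{j'}$. Their quotient is constant by the Koecher principle.

It remains to identify the product. Suppose that $v\in\ZZ^4$ has entries of both signs, and assume without loss of generality that $|v|\ge0$. There are at most three positive entries, so $|v|^2\le3\sum_{v_k>0}v_k^2$. Then $2\Delta(v)=|v|^2-3\sum v_k^2\le-3$, and $c(\Delta(v))=0$. It follows that the orthant $\{\operatorname{Im}t_k>0\}$ lies in one chamber, and that only nonzero vectors $v\in\ZZ^4_{\ge0}$ contribute to the product for this chamber. By~\eqref{norm} and Lemma~\ref{input}, their exponents are $\kappa_j(v)\,c(\Delta(v))$. As only nonnegative powers of the $q_k$ occur, the product converges on a full neighborhood of $q=0$.
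\end{proof}

\section{Period computations on the Hessian family}\label{sec:proof}
We now evaluate the lifts on the periods. For $a$ not lying over $\Sigma$, parallel transport defines the period vector $\varpi_a\in\widetilde{\mathcal D}$ up to the monodromy group $G\subset\Gamma$. Hence
\[
u_j(a)=\log|\Psi_j(\varpi_a)|
\]
is single-valued. It satisfies $u_j(\lambda a)=u_j(a)+\log|\lambda|$.

\begin{lemma}\label{linear}
The function $u_j$ is an affine linear function of $\log|a_0|,\dots,\log|a_4|$.
\end{lemma}
\begin{proof}
By Propositions~\ref{avoid} and~\ref{lifts}, the function $u_j$ is pluriharmonic away from $\Sigma$. Near a point over $\Sigma$, pass to a finite cover on which the family has a simultaneous resolution. The period vector is holomorphic there, and by Proposition~\ref{avoid} it still avoids $\mathcal H$. Thus $u_j$ is locally bounded, and it extends to a pluriharmonic function on $(\CC^*)^5$. Consequently the functions
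\[
h_{jk}=2a_k\,\frac{\partial u_j}{\partial a_k},\qquad k=0,\dots,4,
\]
are holomorphic on $B$. Each is a Laurent series in monomials $a^m$ with $m_0+\dots+m_4=0$.

For $a_0=1$ and small $z$, Equation~\eqref{periodvector} and Proposition~\ref{lifts} give
\begin{equation}\label{unit}
\Psi_j(\varpi_a)=z^{\rho^{(j)}}V_j(z),\qquad V_j=\frac{\Pi_j(q)}{F(z)}\prod_{k=1}^4\Big(\frac{q_k}{z_k}\Big)^{\rho^{(j)}_k}.
\end{equation}
The function $V_j$ is holomorphic at $z=0$ with value $1$. Hence all $h_{jk}$ are bounded near the vertex $[1:0:0:0:0]$ of $\PP^4$. Only monomials with $m_1,\dots,m_4\ge0$ can therefore occur in them.

Let $a'$ be obtained from $a$ by exchanging $a_0$ and $a_1$. The obvious isomorphism $X_a\cong X_{a'}$ permutes the twenty curves and preserves the two-form up to sign. So locally $\varpi_{a'}=g\varpi_a$ for some $g\in O^+(T)$. By Proposition~\ref{lifts}, there is an index $j'$ for which $u_j(a')-u_{j'}(a)$ is constant, first locally and then everywhere. Thus $h_{jk}$ is also bounded near $[0:1:0:0:0]$, which gives $m_0\ge0$. It follows that $m=0$, and every $h_{jk}$ is constant.
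\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{linear} and Equation~\eqref{unit}, $\log|V_j|$ is an affine linear function of the $\log|z_k|$. It is bounded near $z=0$, so $V_j=1$. To find $\rho^{(j)}$, we compare the coefficients of $z_k$ in this identity. We have $F=1+\sum z_k+\cdots$ and $\Pi_j=1-\sum\kappa_j(\{0,k\})\,q_k+\cdots$. Using~\eqref{mirror}, we obtain
\[
2\sum_{l\ne k}\rho^{(j)}_l=1+\kappa_j(\{0,k\}),\qquad k=1,\dots,4.
\]
For $j=0$ the right hand sides vanish, so $\rho^{(0)}=0$. For $j\ge1$ the unique solution is the $j$th unit vector. The identity $V_j=1$ now reads $z_jF=q_j\Pi_j(q)$, which is~\eqref{product}.
\end{proof}

The product formula continues analytically to a global inversion of the period map.

\begin{theorem}
The products $\Psi_j(t)=q_j\Pi_j(q)$ continue to meromorphic modular forms of weight one for $\Gamma$ with trivial character. For every $a\in(\CC^*)^5$ we have
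\begin{equation}\label{inverse}
\Psi_j(\varpi_a)=a_j,\qquad j=0,\dots,4.
\end{equation}
The map $\psi=[\Psi_0:\dots:\Psi_4]$ induces an isomorphism $\Gamma\backslash(\mathcal D\setminus\mathcal H)\to B$ that is inverse to the period map. The monodromy group of the banana periods is $\Gamma$.
\end{theorem}
\begin{proof}
Equation~\eqref{inverse} holds for small $z$ by Theorem~\ref{main}. By analytic continuation it holds for all $a$ and every branch of $\varpi_a$. The period vectors fill an open set, so the $\Psi_j$ are invariant under $G$. The period map $B\to G\backslash(\mathcal D\setminus\mathcal H)$ and the map induced by $\psi$ are inverse to each other on open sets. Both spaces are connected and normal, so the two maps are inverse everywhere. It remains to prove that $G=\Gamma$.

Over $B\setminus\Sigma$ the period map lifts locally to $\mathcal D$, so $\psi$ is unramified there. At a general point of $\Sigma$ the local monodromy is a Picard--Lefschetz reflection that fixes the period point, so $\psi$ is ramified there. Thus $\Sigma$ is the closure of the set of critical values of $\psi$.

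Let $g\in\Gamma$. By Theorem~\ref{borcherds}, we have $\psi\circ g=\zeta\cdot\psi$ for some $\zeta\in B$, and multiplication by $\zeta$ must preserve $\Sigma$. The polynomial~\eqref{disc} restricts to $(1-z_k)^8$ on the $k$th coordinate axis. Hence the closure of $\Sigma$ in $\CC^4$ meets this axis only at $z_k=1$, and $\zeta=1$. It follows that $\Gamma$ and $G$ have the same orbits on $\mathcal D\setminus\mathcal H$. A general point has trivial stabilizer in $\Gamma$, because $-1$ acts nontrivially on $T^*/T$. Therefore $G=\Gamma$.
\end{proof}

\end{document}
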